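\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eff}{\operatorname{eff}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\size}{\operatorname{size}}
\newcommand{\wt}[1]{\lVert #1\rVert}

\title{A Short Proof that Reachability in One-Dimensional\\
Pushdown Vector Addition Systems is Decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
One-dimensional Pushdown Vector Addition Systems can be presented as context-free grammars whose terminals update a nonnegative counter (1-GVAS). Bizi\`ere and Czerwi\'nski proved their reachability problem decidable. They turn any 1-GVAS into an equivalent thin one of triply-exponential size, and then apply a theorem of Atig and Ganty. We give a short and elementary proof of this reduction, by showing that derivations of at most exponential Strahler number witness the whole reachability relation. The analysis of small counter values, which takes up most of the original proof, is replaced by a pigeonhole argument. Our thin 1-GVAS has singly-exponential size and is constructed without any reachability or coverability queries.
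\end{abstract}

\section{Introduction}\label{sec:intro}

A pushdown is the standard way to model recursion, and nonnegative counters without zero-tests are the standard way to model concurrency. Pushdown Vector Addition Systems (PVAS) have both. Their reachability problem asks whether some run leads from one given configuration to another. It stayed open for many years even for a single counter (1-PVAS), and the solutions found recently are long. The aim of this paper is to show that the case of one counter has a simple explanation.

\paragraph*{Related research}
The usual translation between pushdown automata and grammars makes PVAS equivalent to Grammar Vector Addition Systems (GVAS) of the same dimension~\cite{LST15}, and we work with the latter. For 1-GVAS, Leroux, Sutre and Totzke~\cite{LST15} showed that coverability is decidable. Atig and Ganty~\cite{AG11} decided reachability for GVAS of finite index, by a reduction to Reinhardt's theorem on nested zero-tests~\cite{Rei08}. This covers the \emph{thin} GVAS, in which no nonterminal derives two copies of itself. Xue and Fu~\cite{XF26} have since placed reachability for thin 1-GVAS of index $k$ in the class $\mathbf{F}_{2k}$.

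We know of two proofs that reachability is decidable for all 1-GVAS. The first, and the work closest to ours, is by Bizi\`ere and Czerwi\'nski~\cite{BC25}. They build an equivalent thin 1-GVAS from three pieces, according to where the pair of input and output lies in $\N^2$. Far from the axes they compute a semilinear representation. Along the axes they explore a tree of partial derivations, called the supertree, using algorithms for coverability and for thin reachability. Near the origin they enumerate derivations of bounded depth. The second proof is by Guttenberg, Keskin and Meyer~\cite{GKM26}, who solve the problem in every dimension by a substantial extension of the KLMST decomposition.

\paragraph*{Our contribution}
We give a new proof of the main result of~\cite{BC25}.

\begin{theorem}\label{thm:decidability}
Reachability is decidable for 1-GVAS, and hence for 1-PVAS.
\end{theorem}

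As in~\cite{BC25}, this follows from the theorem of Atig and Ganty and a reduction to thin 1-GVAS. We prove the reduction from scratch, in a stronger form.

\begin{theorem}\label{thm:main}
Given a 1-GVAS $G$, one can compute in exponential time a thin 1-GVAS $H$, of at most exponential size, with the same reachability relation as $G$.
\end{theorem}

In~\cite{BC25} the size of $H$ is triply exponential, and the time to compute it depends in addition on the complexity of thin reachability. Theorem~\ref{thm:main} therefore also sharpens the transfer of complexity bounds obtained there.

\begin{corollary}
Reachability for 1-GVAS reduces to reachability for thin 1-GVAS by an exponential-time many-one reduction. In particular, if the latter is elementary then so is the former.
\end{corollary}

Our $H$ is just $G$ restricted to derivations of bounded Strahler number. This restriction is a standard construction, going back to Esparza, Kiefer and Luttenberger~\cite{EKL10} (see also~\cite{EGKL11,AG11}). The task is to show that it loses no reachable pair. From~\cite{BC25} we take the division of nonterminals into thin and branching, and the insight that branching ones are easy when both input and output are large. Our Lemma~\ref{lem:high} is a version of that insight with a shorter proof. The new idea is Lemma~\ref{lem:all}, which says that \emph{nothing more is needed}: a bound for large counter values implies a bound for all of them. Its proof takes less than a page and replaces the supertree as well as the enumeration near the origin (Sections~5 and~6 and Appendix~B of~\cite{BC25}).

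Section~\ref{sec:prelim} fixes the notation. In Section~\ref{sec:overview} we state the two lemmas and derive both theorems. The lemmas are proved in Sections~\ref{sec:high} and~\ref{sec:all}, and Section~\ref{sec:future} discusses the limits of the method.

\section{Preliminaries}\label{sec:prelim}

\paragraph*{GVAS and derivations}
A \emph{1-GVAS} $G$ is a context-free grammar whose terminals are integers. We write $S$ for its initial nonterminal and $\size(G)$ for the length of its description, with integers in binary. \emph{Exponential} means at most $2^{p(\size(G))}$ for a fixed polynomial $p$. A \emph{symbol} is a terminal or a nonterminal. After padding short rules with the terminal $0$ and splitting long ones, we may assume that every rule has the form $X\to YZ$, where $Y$ and $Z$ are symbols.

A \emph{tree} is a finite ordered tree labelled by symbols, in which each internal node and its two children form a rule. Its \emph{yield} is the word of its leaf labels, and its \emph{height} is the largest number of internal nodes on a branch. A tree with root labelled $X$ is
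\begin{itemize}
\item an \emph{$X$-derivation} if all its leaves are terminals (for a terminal $X$ this is a single node);
\item an \emph{$X$-cycle} if it has exactly one nonterminal leaf, labelled $X$ (the single node $X$ is the \emph{trivial} cycle);
\item an \emph{$X$-fork} if it has exactly two nonterminal leaves, both labelled $X$.
\end{itemize}
We assume that every nonterminal of the input $G$ has a derivation. The others can be deleted in polynomial time, and if $S$ is among them there is nothing to prove.

\paragraph*{Effects and weights}
If the terminal leaves of a tree $\tau$ are $c_1,\dots,c_k$, then its \emph{effect} is $\eff(\tau)=\sum_i c_i$ and its \emph{weight} is $\wt\tau=\sum_i(1+|c_i|)$. The effect of a word of terminals is likewise its sum. The weight bounds the number of terminal leaves, and also the absolute value of the sum of any set of them.

An $X$-cycle can be \emph{inserted} at any $X$-labelled node of a derivation: the cycle takes the place of the subtree at that node, and this subtree is plugged into the $X$-leaf of the cycle. Effects and weights add up under insertion.

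\paragraph*{Thin and branching nonterminals}
A nonterminal $X$ \emph{reaches} a nonterminal $Y$ if $Y$ occurs in some tree with root $X$. The classes of nonterminals that reach each other are the \emph{components}. A nonterminal $X$ is \emph{branching} if some tree with root $X$ has at least two leaves labelled $X$. A 1-GVAS is \emph{thin} if it has no branching nonterminal. If $X\to YZ$ is a rule with $X,Y,Z$ in one component, then every $V$ in that component is branching, because $V$ reaches $X$ and both $Y$ and $Z$ reach $V$.

\paragraph*{Reachability}
Let $a,b\in\N$. A derivation with yield $c_1\cdots c_k$ is \emph{valid from $a$ to $b$} if its effect is $b-a$ and all the counter values $a+c_1+\dots+c_i$ are nonnegative. For a symbol $X$, we call $(a,X,b)$ a \emph{triple} if some $X$-derivation is valid from $a$ to $b$, and every such derivation is a \emph{witness} of the triple. The \emph{reachability relation} $R_G$ consists of the pairs $(a,b)$ for which $(a,S,b)$ is a triple. The \emph{reachability problem} is to decide, given $G$, $a$ and $b$, whether $(a,b)\in R_G$.

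A grammar has \emph{index at most $k$} if each word of its language can be obtained from $S$ by rewriting one nonterminal at a time, with at most $k$ occurrences of nonterminals in every intermediate word. The only result we quote is the following. It is not used for Theorem~\ref{thm:main}.

\begin{theorem}[Atig and Ganty~\cite{AG11}]\label{thm:ag}
Given $k,a,b\in\N$ and a 1-GVAS $H$ of index at most $k$, it is decidable whether $(a,b)\in R_H$.
\end{theorem}

This is their theorem for Petri nets with one place. They use grammars in Chomsky form, which we obtain by giving each terminal its own nonterminal. That raises the index by at most two.

\paragraph*{Strahler numbers and ranks}
The \emph{Strahler number} $\st(\tau)$ of a derivation $\tau$ is $0$ if $\tau$ is a single node. If the root has subtrees $\tau_1$ and $\tau_2$, then
\begin{equation}\label{eq:st}
\st(\tau)=\max\bigl\{\st(\tau_1),\ \st(\tau_2),\ 1+\min\{\st(\tau_1),\st(\tau_2)\}\bigr\}.
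\end{equation}
Two facts follow by immediate inductions. First, $\st(\tau)$ is at most the number of leaves of $\tau$. Second, if all subtrees hanging off some branch of $\tau$ have Strahler number at most $s$, then $\st(\tau)\le s+1$.

The \emph{rank} of a triple is the least Strahler number of its witnesses. The rank of a symbol $X$ is the supremum, in $\N\cup\{\infty\}$, of the ranks of all triples $(a,X,b)$. Terminals have rank~$0$.

\section{Overview}\label{sec:overview}

Fix a 1-GVAS $G$ with $n$ nonterminals, and let $C$ be one more than the largest absolute value of a terminal. We use three exponential constants:
\[
M=C\cdot 2^{(n+1)^2},\qquad B=18M^5,\qquad K=4nB^2 .
\]
Call a counter value \emph{low} if it is below $B$, and \emph{high} otherwise. A triple $(a,X,b)$ with $X$ a nonterminal is \emph{low} if $a$ and $b$ are both low, \emph{high} if they are both high, and \emph{mixed} otherwise.

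\begin{lemma}\label{lem:high}
Every high triple $(a,X,b)$ with $X$ branching has rank less than $B$.
\end{lemma}

\begin{lemma}\label{lem:all}
Every triple has rank at most $K$.
\end{lemma}

Here is the intuition for why the first lemma implies the second. High triples are covered by Lemma~\ref{lem:high}, and there are at most $nB^2$ low ones. The difficulty seems to lie in the infinitely many mixed triples, which correspond to the region handled by the supertree in~\cite{BC25}. But the Strahler number grows only at a node whose two children have the same Strahler number. Such a node involves three triples of almost equal rank,
\[
(a,X,b),\qquad (a,Y,c),\qquad (c,Z,b),
\]
and \emph{they cannot all be mixed}, since two of the three values $a,b,c$ lie on the same side of $B$. So the growth can be charged to a triple that is not mixed, and we never have to understand the mixed ones.

\begin{proof}[Proof of Theorems~\ref{thm:decidability} and~\ref{thm:main}]
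The nonterminals of $H$ are $X_i$, where $X$ is a nonterminal of $G$ and $0\le i\le K$. We call $i$ the \emph{level} of $X_i$, and for a terminal $Y$ we let $Y_i$ stand for $Y$. The initial nonterminal is $S_K$. For each rule $X\to YZ$ of $G$ and each $1\le i\le K$, the grammar $H$ has the rules
\[
X_i\to Y_i\,Z_{i-1}\qquad\text{and}\qquad X_i\to Y_{i-1}\,Z_i .
\]
It can be written down in exponential time. In a tree with root $X_i$ the nonterminals of level $i$ form a single path, so at most one leaf is labelled $X_i$. Hence $H$ is thin.

Erasing the levels turns a derivation of $H$ into a derivation of $G$ with the same yield, so $R_H\subseteq R_G$. Conversely, let $\tau$ be an $X$-derivation of $G$ with $\st(\tau)\le i$. If $X$ is a nonterminal then, by~\eqref{eq:st}, both subtrees of the root have Strahler number at most $i$, and one of them at most $i-1$. By induction on $\tau$, it follows that $H$ has an $X_i$-derivation with the same yield as $\tau$. Lemma~\ref{lem:all} now gives $R_G\subseteq R_H$, which proves Theorem~\ref{thm:main}.

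If we always rewrite the child of smaller level completely before its sibling, then every intermediate word has at most one nonterminal of each level. So $H$ has index at most $K+1$, and Theorem~\ref{thm:decidability} follows from Theorem~\ref{thm:ag}.
\end{proof}

\section{Proof of Lemma~\ref{lem:high}}\label{sec:high}

We find a witness that consists of one small derivation below many copies of one small cycle. We begin with two standard facts about grammars, the second of which is the decomposition behind Parikh's theorem~\cite{Par66}. Note that every tree of height at most $(n+1)^2$ has weight at most $M$.

\begin{claim}\label{cl:fork}
Every branching nonterminal $X$ has an $X$-fork of weight at most $M$.
\end{claim}

\begin{proof}
Take a tree with root $X$ and two $X$-leaves, and let $U\to VW$ be the rule at their lowest common ancestor. Then $X$ reaches $U$, and $V$ and $W$ reach $X$, each by a chain of fewer than $n$ rules. Assemble these three chains and the rule into a tree. Complete all its nonterminal leaves, except the two $X$-leaves that end the chains, by smallest derivations. These repeat no nonterminal on a branch, so they have height at most $n$. The resulting fork has height at most $3n\le(n+1)^2$.
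\end{proof}

\begin{claim}\label{cl:parikh}
For every $X$-derivation $\tau$ there are an $X$-derivation $\tau_0$ and cycles $\sigma_1,\dots,\sigma_m$, all of weight at most $M$, such that the root label of each $\sigma_i$ occurs in $\tau_0$ and
\[
\eff(\tau)=\eff(\tau_0)+\eff(\sigma_1)+\dots+\eff(\sigma_m).
\]
\end{claim}

\begin{proof}
If $\tau$ has height at most $n(n+1)$, take $\tau_0=\tau$. Otherwise mark one occurrence of each nonterminal present in $\tau$, and pick a subtree of height exactly $n(n+1)+1$. On its longest branch some nonterminal occurs $n+2$ times. Consecutive occurrences delimit $n+1$ cycles of weight at most $M$, with disjoint sets of internal nodes. One of these cycles has no marked internal node. Cutting it out leaves a smaller $X$-derivation with the same set of nonterminals, and we conclude by induction.
\end{proof}

Now let $(a,X,b)$ be a high triple with $X$ branching. Fix a fork from Claim~\ref{cl:fork}, and apply Claim~\ref{cl:parikh} to a witness of the triple to get $\tau_0,\sigma_1,\dots,\sigma_m$. Any number of copies of the cycles $\sigma_i$ can be inserted into $\tau_0$.

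\paragraph*{Safe cycles}
Call an $X$-cycle with yield $uXv$ \emph{safe} if $\eff(u)\ge0$ or $\eff(v)\le0$. We use the fork to make safe cycles, as is done in~\cite[Section~4]{BC25}.

Suppose that some $\sigma_i$ has positive effect. Inserting $2M+1$ copies of it into $\tau_0$ gives an $X$-derivation of effect greater than $M$. Plug this derivation into the \emph{left} $X$-leaf of the fork, and call the resulting $X$-cycle $\gamma_+$. As the fork has weight at most $M$, both $\gamma_+$ and the part of its yield to the left of $X$ have positive effect. In particular $\gamma_+$ is safe.

Symmetrically, suppose that some $\sigma_i$ has negative effect. Then we get an $X$-derivation of effect less than $-M$ and plug it into the \emph{right} $X$-leaf. This gives a safe cycle $\gamma_-$ of negative effect. Each of $\gamma_+$ and $\gamma_-$, when defined, has weight at most $2M+(2M+1)M\le3M^2$.

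\paragraph*{Matching the effect}
Let $N$ be the product of the numbers $|\eff(\gamma_+)|$ and $|\eff(\gamma_-)|$, where an undefined factor counts as $1$. Then $1\le N\le 9M^4$. Any list of $N$ integers has a nonempty sublist with sum divisible by $N$, because two of its $N+1$ prefix sums are congruent modulo $N$. So, as long as at least $N$ of the cycles $\sigma_1,\dots,\sigma_m$ remain, we can discard a nonempty group of them whose total effect is divisible by $N$. When fewer than $N$ remain, insert them into $\tau_0$. We obtain an $X$-derivation $\rho$ with $\wt\rho\le NM\le B/2$.

The missing effect $\delta=b-a-\eff(\rho)$ is the total effect of the discarded cycles, so $N$ divides it. If $\delta>0$, then some discarded cycle has positive effect, so $\gamma_+$ is defined, and we put $\gamma=\gamma_+$. If $\delta<0$, then $\gamma_-$ is defined for the same reason, and we put $\gamma=\gamma_-$. If $\delta=0$, let $\gamma$ be the trivial cycle. In all cases $\gamma$ is safe, $\wt\gamma\le B/2$, and $\delta=t\cdot\eff(\gamma)$ for some $t\in\N$.

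Let $\theta$ be $\rho$ with $t$ copies of $\gamma$ inserted at the root. It has effect $b-a$. Its yield is $u^t\,w\,v^t$, where $uXv$ and $w$ are the yields of $\gamma$ and $\rho$.

\paragraph*{Validity}
Run $u^t\,w\,v^t$ from $a$, for the moment over the integers. The counter values just before and just after $w$ are
\[
a'=a+t\cdot\eff(u)\qquad\text{and}\qquad b'=b-t\cdot\eff(v).
\]
Since $\gamma$ is safe and $a,b\ge B$, one of $a',b'$ is at least $B$. They differ by $|\eff(w)|\le B/2$, so both are at least $B/2$. The values at the ends of the copies of $u$ form an arithmetic progression from $a$ to $a'$, and those at the ends of the copies of $v$ form one from $b'$ to $b$. Thus each of the $2t+1$ blocks $u$, $w$, $v$ starts at a value of at least $B/2$. Within a block the counter falls by at most $B/2$. So $\theta$ is valid from $a$ to $b$.

\paragraph*{The Strahler number}
Take a branch of $\theta$ that passes through the root of $\rho$. Every subtree hanging off this branch lies within $\rho$ or within one copy of $\gamma$, so it has at most $B/2$ leaves. Hence $\st(\theta)\le B/2+1<B$. \qed

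\section{Proof of Lemma~\ref{lem:all}}\label{sec:all}

Choose an integer $j$ with $0\le j\le K$ such that
\begin{enumerate}
\item[(i)] $j\ge B$,
\item[(ii)] no nonterminal has rank exactly $j$, and
\item[(iii)] no low triple has rank $j$ or $j+1$.
\end{enumerate}
This is possible because there are at most $nB^2$ low triples, so the three conditions exclude at most $B+n+2nB^2\le K$ of the $K+1$ candidates. We only need $j$ to exist, and never compute it. We show that every triple has rank at most $j$.

Suppose not. Then some nonterminal has rank greater than $j$. Among the components containing such a nonterminal, choose a lowest one, $\mathcal C$. This means that
\begin{equation}\label{eq:lowest}
\text{every nonterminal of rank greater than $j$ that is reached from $\mathcal C$ belongs to $\mathcal C$.}
\end{equation}
Among all witnesses of all triples that have rank greater than $j$ and a nonterminal in $\mathcal C$, take one with the fewest nodes. Let $(a,X,b)$ be its triple, let $X\to YZ$ be the rule at its root, and let $c$ be the counter value between the two subtrees. These subtrees witness the triples $(a,Y,c)$ and $(c,Z,b)$.

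The rank of $(a,Y,c)$ is at most $j$. This holds by minimality of the witness if $Y\in\mathcal C$, by~\eqref{eq:lowest} if $Y$ is another nonterminal, and trivially if $Y$ is a terminal. The same goes for $(c,Z,b)$. Join optimal witnesses of these two triples by the rule $X\to YZ$. The result is a witness of $(a,X,b)$, so its Strahler number is greater than $j$. By~\eqref{eq:st}, the only possibility is
\begin{equation}\label{eq:three}
\rank(a,Y,c)=\rank(c,Z,b)=j\qquad\text{and}\qquad\rank(a,X,b)=j+1 .
\end{equation}

As $j>0$, the symbols $Y$ and $Z$ are nonterminals. Their ranks are at least $j$, hence greater than $j$ by~(ii). By~\eqref{eq:lowest} they belong to $\mathcal C$. Therefore $X$, $Y$ and $Z$ are all branching.

Finally, two of the values $a,b,c$ are both low or both high, so one of the three triples in~\eqref{eq:three} is low or high. Its rank is $j$ or $j+1$. If it is low, this contradicts~(iii). If it is high, this contradicts Lemma~\ref{lem:high}, by~(i). \qed

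\section{Future research}\label{sec:future}

\paragraph*{The cost of the reduction}
The exponential bound in Lemma~\ref{lem:all} cannot be avoided.

\begin{example}
For $L\ge1$, consider the 1-GVAS of size $O(1+\log L)$ with the rules
\[
X\to(+1)\,X\,X\,(-1)\qquad\text{and}\qquad X\to(-L)\,(+L).
\]
All its $X$-derivations have effect $0$, and the second rule needs a counter value of at least $L$. Applying the first rule to depth $L$ and then the second one shows that $(0,X,0)$ is a triple. For $i<L$, every witness of $(i,X,i)$ contains two disjoint witnesses of $(i+1,X,i+1)$. So, however the first rule is split into binary ones, $(0,X,0)$ has rank at least $L$.
\end{example}

This only limits our choice of $H$, as the grammar above is equivalent to $X\to0$. Is there a polynomial-time reduction from reachability in 1-GVAS to reachability in thin 1-GVAS? As far as we know, it also remains open whether these problems are elementary; see~\cite{BC25,XF26}.

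\paragraph*{Higher dimensions}
Section~\ref{sec:all} relies on splitting the counter values into just two classes, one of them finite. With two counters, one counter can be low while the other is high, and both features are lost. It would be interesting to know whether the ranks of triples are still bounded in every $d$-dimensional GVAS. Since the theorem of Atig and Ganty holds in all dimensions, a computable bound would give another proof of the result of~\cite{GKM26}.

\begin{thebibliography}{EGKL11}

\bibitem[AG11]{AG11}
Mohamed Faouzi Atig and Pierre Ganty.
Approximating Petri net reachability along context-free traces.
In \emph{FSTTCS 2011}, volume 13 of LIPIcs, 2011. arXiv:1105.1657.

\bibitem[BC25]{BC25}
Clotilde Bizi\`ere and Wojciech Czerwi\'nski.
Reachability in one-dimensional pushdown vector addition systems is decidable.
In \emph{STOC 2025}. Section numbers refer to arXiv:2411.02386 (November 2024).

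\bibitem[EGKL11]{EGKL11}
Javier Esparza, Pierre Ganty, Stefan Kiefer, and Michael Luttenberger.
Parikh's theorem: A simple and direct automaton construction.
\emph{Information Processing Letters}, 111(12), 2011. arXiv:1006.3825.

\bibitem[EKL10]{EKL10}
Javier Esparza, Stefan Kiefer, and Michael Luttenberger.
Newtonian program analysis.
\emph{Journal of the ACM}, 57(6), 2010.

\bibitem[GKM26]{GKM26}
Roland Guttenberg, Eren Keskin, and Roland Meyer.
PVASS reachability is decidable.
In \emph{LICS 2026}, volume 380 of LIPIcs, pages 53:1--53:25, 2026. Full version: arXiv:2504.05015.

\bibitem[LST15]{LST15}
J\'er\^ome Leroux, Gr\'egoire Sutre, and Patrick Totzke.
On the coverability problem for pushdown vector addition systems in one dimension.
In \emph{ICALP 2015}. arXiv:1503.04018.

\bibitem[Par66]{Par66}
Rohit Parikh.
On context-free languages.
\emph{Journal of the ACM}, 13(4):570--581, 1966.

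\bibitem[Rei08]{Rei08}
Klaus Reinhardt.
Reachability in Petri nets with inhibitor arcs.
\emph{Electronic Notes in Theoretical Computer Science}, 223:239--264, 2008.

\bibitem[XF26]{XF26}
Chengfeng Xue and Yuxi Fu.
On the reachability problem for one-dimensional thin grammar vector addition systems.
arXiv:2602.05315, 2026.

\end{thebibliography}

\end{document}
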